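# Recovery of a Discontinuous Wave Speed and Its Interfaces from a Single Boundary Measurement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that one boundary measurement of the acoustic wave equation determines a piecewise smooth wave speed in any dimension $d\ge2$. The number of interfaces, their positions and the speed in each layer are all unknown, and the jumps may have any sign and size. One of the two media being compared is assumed to be foliated by strictly convex hypersurfaces that include its interfaces. The other is subject to no geometric condition. For the transmission wave equation in divergence form, $d+1$ measurements determine the main coefficient, its interfaces and the potential. The proof extends the Bukhgeim–Klibanov method to solutions that are singular on a wave front, by means of a new Carleman estimate.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected open set with smooth boundary, and let $T>0$. In $(0,T)\times\Omega$ we study the acoustic equation
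$$\partial_t^2u-a(x)\Delta u=0\tag{I}$$
and the transmission wave equation in divergence form
$$\partial_t^2u-\operatorname{div}(a(x)\nabla u)+p(x)u=0,\tag{II}$$
each completed by
$$u=g\ \text{ on }(0,T)\times\partial\Omega,\qquad u(0)=u^0,\quad \partial_tu(0)=u^1\ \text{ in }\Omega .\tag{1.1}$$
The wave speed $c=\sqrt a$ is smooth except on a finite union $\Gamma_*$ of closed hypersurfaces, the *interfaces*, where it jumps. We address the following inverse problem.

> *Fix smooth data $(u^0,u^1,g)$, independent of the medium. Does the flux $\partial_\nu u$ on $(0,T)\times\Gamma_0$, with $\Gamma_0\subset\partial\Omega$, determine the main coefficient $a$, including the set $\Gamma_*$?*

For smooth coefficients such questions are treated by the method of Bukhgeim and Klibanov [4], which needs a regular solution. With an unknown interface this regularity fails. In (I), for instance, the method requires $\Delta u^0\ne0$. Then $\partial_t^2u(0)=a\Delta u^0$ is discontinuous, and each interface emits a wave front at $t=0$. In the equation for the difference of two solutions, this front produces a term of the same order as the one from which the coefficient is recovered, and that term is not small. Controlling it is the main task of this article.

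### 1.1. Earlier work

A smooth main coefficient is recovered from one measurement in [8, 12]. Stefanov and Uhlmann [17] prove uniqueness for (I) when the domain is foliated by strictly convex hypersurfaces.

Carleman estimates for (II) were obtained by Baudouin, Mercado and Osses [2] for piecewise constant $a$, and by Baudouin, Imba, Mercado and Osses [1] for variable jumps. Both papers recover $p$ with Lipschitz stability when $a$ is known, the interface is strictly convex and the inner medium is the faster one. In [1] the ratio $\lambda$ of the two traces of $a$ must satisfy $\max\lambda<\min\lambda^2$. See [10] for sources in media with several known interfaces, and [7] for observability with rough coefficients. Riahi [16] proves Hölder stability for $a$ when the interface is given and $a$ is constant near it on each side.

Unknown interfaces have been recovered from one measurement in special classes: graphs in a half-space [9], convex polygonal inclusions [3], and piecewise constant speeds built from balls [11], where the initial datum is unknown too. General piecewise smooth speeds are recovered by Caday, de Hoop, Katsnelson and Uhlmann [5], without convexity but from infinitely many measurements. Foliations having the interfaces as leaves are used in [6], again with infinitely many measurements. We know of no earlier result that recovers both the interfaces and general smooth speeds between them from one measurement.

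Several ideas used below are borrowed. The layer stripping scheme is that of [17]. Carleman estimates were combined with wave fronts by Rakesh and Salo [15]. Commuting an equation with vector fields tangent to a front is classical in the theory of conormal singularities. The summation in Step 3 of Section 2.2 is modelled on the Christoffel–Darboux formula.

### 1.2. Admissible coefficients, geometric assumptions and weight function

All functions are real, and smooth means $C^\infty$. A medium $(a,p)$, with $p=0$ for (I), is *admissible* if there is a smooth compact embedded hypersurface $\Gamma_*\subset\Omega$ without boundary, possibly empty or disconnected, such that:

- $a$ and $p$ are smooth, and $a>0$, on the closure of each component of $\Omega\setminus\Gamma_*$;
- the two traces of $a$ differ at every point of $\Gamma_*$.

The data (1.1) are smooth, with $g(0)=u^0$ on $\partial\Omega$. There is then a unique solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$, and $\partial_\nu u\in L^2((0,T)\times\partial\Omega)$ [13]. Across $\Gamma_*$ the solution is continuous, and so is $\partial_nu$ for (I) and $a\partial_nu$ for (II).

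The medium is assumed known in a set $\omega$, the intersection of $\Omega$ with an arbitrarily thin open neighbourhood of $\partial\Omega$. Let $\mu\in C(\overline\Omega)$ be nonnegative and smooth where it is positive, and let $\{\mu=0\}$ have empty interior. We impose two conditions.

**(A.1) Interface condition.** On each component of $\Gamma_*$, the function $\mu$ is a positive constant.

**(A.2) Convexity condition.** At each point of $\Gamma_*\cup\{x\in\Omega\setminus\omega:\mu(x)>0\}$ we have $\nabla\mu\ne0$ and
$$2a\,D^2\mu(\xi,\xi)>(\nabla a\cdot\nabla\mu)\,|\xi|^2\qquad\text{for }0\ne\xi\perp\nabla\mu .$$
On $\Gamma_*$, the traces of $a$ and $\nabla a$ are taken from the side where $\mu$ is smaller.

Condition (A.2) says that the level sets of $\mu$ are strictly convex for the metric $\mathsf g=a^{-1}dx^2$.

Let $\Gamma_0\subset\partial\Omega$ be open, and put $\Omega_\theta=\omega\cup\{x\in\Omega:\mu(x)>\theta\}$. Let $\operatorname{dist}_\theta(x,\Gamma_0)$ be the infimum of the $\mathsf g$-lengths of piecewise smooth paths from $x$ to $\Gamma_0$ that run in $\Omega_\theta$ and meet $\Gamma_*$ finitely many times. Set
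$$T_0=\sup\{\operatorname{dist}_\theta(x,\Gamma_0):\ x\in\Omega\setminus\Gamma_*,\ 0<\theta<\mu(x)\}.\tag{1.2}$$

The Carleman estimate is set in a collar $[-r_*,r_*]\times\Sigma$, where $\Sigma$ is a closed manifold. The collar carries a smooth metric $\mathsf g=dr^2+\mathsf g_r$ with $\partial_r\mathsf g_r<0$. We fix $\beta\in(0,1/9]$ such that $\partial_r(\mathsf g_r^{-1})\ge9\beta\,\mathsf g_r^{-1}$. The operator $P$ is $\partial_t^2-\Delta_{\mathsf g}$ plus a first-order operator in the space variables with smooth time-independent coefficients. For large $\gamma$ we define
$$\varphi(t,r)=\phi(r)-\beta t^2,\qquad \phi(r)=-r+\frac\gamma2r^2,\qquad r_0=\frac1{8\gamma},\qquad M=(-2r_0,2r_0)\times\Sigma,$$
and for $s\ge1$ we use the norms
$$\|G\|_n^2=\sum_{j\le n}s^{2(n-j)}\|G\|_{H^j(M)}^2,\qquad |z|_n=\|e^{s\phi}z\|_n,\qquad \|y\|_\varphi=\|e^{s\varphi}y\|_{L^2((0,\infty)\times M)} .$$

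A function $y$ on $[0,\infty)\times M$ is called *piecewise smooth* if it vanishes for $r\le0$ and coincides in
$$\mathcal O^+=\{t\ge r\ge0\},\qquad \mathcal O^-=\{0\le t\le r\}$$
with smooth functions $y^\pm$ that are flat at $r=0$. Here *flat* means vanishing with all derivatives. Derivatives of $y$ are taken separately in $\mathcal O^\pm$. The jump of $y$ is $[y]=(y^+-y^-)|_{t=r}$, a function on $M$. The vector field
$$X=\partial_t+\partial_r$$
is tangent to the front $t=r$, so $[Xy]=\partial_r[y]$.

### 1.3. Main results

**Theorem 1.1 (One measurement).** *Let $a$ and $\tilde a$ be admissible and equal in $\omega$. Assume that $a$ satisfies (A.1)–(A.2), that $T>T_0$, and that $\Delta u^0$ has no zero in $\Omega$. Let $u,\tilde u$ be the corresponding solutions of (I), (1.1). If*
$$\partial_\nu u=\partial_\nu\tilde u\quad\text{on }(0,T)\times\Gamma_0,\tag{1.3}$$
*then $\Gamma_*=\tilde\Gamma_*$ and $a=\tilde a$.*

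For (II) we gather $d+1$ experiments into one solution with values in $\mathbb R^{d+1}$.

**Theorem 1.2 (Main coefficient and potential).** *Let $(a,p)$ and $(\tilde a,\tilde p)$ be admissible and equal in $\omega$. Assume that $a$ satisfies (A.1)–(A.2), that $T>T_0$, and that $\det(u^0,\partial_1u^0,\dots,\partial_du^0)$ has no zero in $\Omega$. If the solutions of (II), (1.1) satisfy (1.3), then $\Gamma_*=\tilde\Gamma_*$, $a=\tilde a$ and $p=\tilde p$.*

One may take $u^0=|x|^2$ in Theorem 1.1 and $u^0=(1,x_1,\dots,x_d)$ in Theorem 1.2. No regularity hypothesis is placed on the solutions. The jumps may have either sign, so rays trapped by total reflection are allowed.

**Remark 1.3.**

1. Suppose, as in [1], that $\mu$ is the squared Minkowski functional of a strictly convex inclusion, centred at a point $x_*$. Then (A.2) is a tangential version of the multiplier condition of [1]. If $\Gamma_0\supset\{(x-x_*)\cdot\nu\ge0\}$, radial paths give $T_0\le\sup_\Omega|x-x_*|/\inf_\Omega c$.
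2. For a radial speed in a ball of radius $R$ and $\mu=|x|^2$, condition (A.2) is the Herglotz condition $(\varrho/c(\varrho))'>0$ in each layer. With $\Gamma_0=\partial\Omega$ we get $T_0=\int_0^Rd\varrho/c(\varrho)$. This time is optimal, by finite speed of propagation.
3. These are uniqueness theorems. We do not prove a stability estimate.

The main tool is the following estimate.

**Theorem 1.4 (Carleman estimate across a front).** *Let $\mathcal A$ be a square matrix of first-order differential operators on the collar, with smooth coefficients. There are an even integer $N\ge4$ and $\gamma_0\ge1$ such that, for each $\gamma\ge\gamma_0$, there are $C,s_0>0$ with the following property. Let $y$ be vector valued, piecewise smooth and supported in $\{t\le1,\ r\le r_0\}$, with $y(0)=0$. Put*
$$h=\partial_ty(0),\qquad J=[y],\qquad e=\partial_r^2J-\mathcal Ah .$$
*Then, for $s\ge s_0$,*
$$|\partial_rh|_N^2\le C\Big(\|X^{N+1}Py\|_\varphi^2+s^2\sum_{j\le N}\|X^jPy\|_\varphi^2+s\sum_{j\le N}|(X^jPy)(0)|_{N-j}^2+s\,|\partial_r^{N-1}e|_1^2\Big).\tag{1.4}$$

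The point is that the part $\mathcal Ah$ of the jump is absent from the right-hand side, however large $\mathcal A$ is.

Section 2 proves Theorem 1.4 in four steps. The third step is the decisive one: each application of $X$ favours the waves travelling towards the observer, and this creates a large positive term at $t=0$. Section 3 describes the wave emitted by an interface and proves Theorems 1.1 and 1.2.

## 2. Carleman estimates

### 2.1. An algebraic lemma

**Lemma 2.1.** *Let $\sigma>0$, $k\in\mathbb R$, $\varrho\ge0$ and $m=\sigma+ik$. Define*
$$\pi_0=1,\qquad \pi_1=2m-\sigma,\qquad \pi_{j+1}=2m\pi_j-\varrho^2\pi_{j-1},\qquad S_N=\sum_{j=0}^N\varrho^{2(N-j)}|\pi_j|^2 .$$
*There are absolute constants $K_N\to\infty$ such that, for even $N\ge4$,*
$$S_N\ge\tfrac1{64}\max(|m|,\varrho)^{2N},\qquad S_N\ge K_N|m|^{2N-4}\max(|m|,\varrho)^4 .$$

*Proof.* By continuity we may assume $m\ne\varrho$. Choose $\lambda$ with $\lambda^2=m^2-\varrho^2$, $\operatorname{Re}\lambda\ge0$ and $k\operatorname{Im}\lambda\ge0$. This is possible because $\operatorname{Re}\lambda\operatorname{Im}\lambda=\sigma k$. The roots $z_\pm=m\pm\lambda$ of the recursion satisfy $|z_+|\ge|z_-|$ and $z_+z_-=\varrho^2$. With $Z=|z_+|$ and $x=\varrho/Z$, it follows that
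$$x\le1,\qquad |m|\le\tfrac12(1+x^2)Z\le Z .$$

Solving the recursion gives $\pi_j=z_+^je_j$, where
$$e_j=\alpha+(1-\alpha)(z_-/z_+)^j,\qquad \alpha=\frac{\lambda+ik}{2\lambda}.$$
Since $k\operatorname{Im}\lambda\ge0$, we have $|\alpha|\ge|1-\alpha|$, and so $|\alpha|\ge\frac12$. The identity $\alpha=(1-\alpha)e_{2j}+2\alpha e_j-e_j^2$ gives $1\le|e_{2j}|+2|e_j|+2|e_j|^2$. Hence $\max(|e_j|,|e_{2j}|)\ge\frac14$, and summing over $1\le j\le N/2$ yields $\sum_{j\le N}|e_j|^2\ge N/64$.

Now $S_N=Z^{2N}\sum_jx^{2(N-j)}|e_j|^2$. If $x^{2N}\ge N^{-1/2}$, then $S_N\ge\sqrt N\,Z^{2N}/64$. Otherwise $|e_N|\ge|\alpha|(1-x^{2N})\ge\frac14$, so $S_N\ge Z^{2N}/16$, while
$$(|m|/Z)^{2N-4}\le e^{-(N-2)(1-x^2)}\le \exp\big(-(N-2)(1-N^{-1/(2N)})\big).$$
The last expression tends to $0$ as $N\to\infty$. Both inequalities follow. ∎

### 2.2. Proof of Theorem 1.4

Constants $C_0,c_0$ depend only on $P$ and $\mathcal A$. Constants $C_N,c_N$ may also depend on $N$, but not on $\gamma$. Constants $C$ may depend on both $N$ and $\gamma$. Every inequality is asserted for $s\ge s_0(N,\gamma)$, and a prime on a coefficient or an operator denotes its $r$-derivative.

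Fix a smooth measure on $\Sigma$. Let $L=L(r)$ be the positive self-adjoint operator with quadratic form $\int_\Sigma(|\nabla'v|^2+e^r|v|^2)$, where $\nabla'$ is the gradient for $\mathsf g_r$. Then $L'\ge9\beta L$, and $P$ differs by a first-order spatial operator from
$$P_0=\partial_t^2-\partial_r^2+L=(X-2\partial_r)X+L .$$
By the Leibniz rule,
$$X^jPy=P_0X^jy+\sum_{i<j}\mathcal T_{ij}X^iy+\sum_{i\le j}\mathcal U_{ij}X^iy,\tag{2.1}$$
where the $\mathcal T_{ij}$ are tangential of order two and the $\mathcal U_{ij}$ are spatial of order one. We put
$$\sigma=-s\phi'=s(1-\gamma r),\qquad m=e^{s\phi}\partial_re^{-s\phi}=\partial_r+\sigma,\qquad D=\sigma\partial_r+\tfrac12\sigma' .$$
On $M$ we have $\frac34s\le\sigma\le\frac54s$ and $\sigma'=-\gamma s$. The operator $D$ is skew-symmetric.

For a function $Y$ and $v=e^{s\varphi}Y$, we write
$$\mathcal I(Y)=s\big(\|\partial_tY\|_\varphi^2+\|\nabla'Y\|_\varphi^2+\gamma\|\partial_rY\|_\varphi^2+\gamma s^2\|Y\|_\varphi^2\big),$$
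$$\mathcal Q(Y)=4(v_t,Dv)_0-2s|(v_t,v)_0|,$$
where $(\cdot,\cdot)_0$ is the scalar product in $L^2(M)$ at $t=0$.

#### Step 1. Computations for smooth functions

Let $Y$ be smooth on $[0,\infty)\times M$, with compact support in $\{t\le1\}$. We claim that
$$c_0\,\mathcal I(Y)+\mathcal Q(Y)\le\|P_0Y\|_\varphi^2 .\tag{2.2}$$
With $\eta=2\beta st$, we have $e^{s\varphi}P_0Y=Av+Bv$, where
$$A=\partial_t^2+\eta^2-\partial_r^2-\sigma^2+L,\qquad B=2\eta\partial_t+2\beta s-2D .$$
Integration by parts over $(0,\infty)\times M$ gives
$$\begin{aligned}2(Av,Bv)={}&4\gamma s(\|v_r\|^2+\|\sigma v\|^2)+2(\sigma L'v,v)-8\beta s(\|v_t\|^2+\|\eta v\|^2)\\&+4(v_t,Dv)_0-4\beta s(v_t,v)_0 ,\end{aligned}$$
and
$$\|v_t\|^2=-(Av,v)-(v_t,v)_0+\|v_r\|^2+(Lv,v)+\|\eta v\|^2-\|\sigma v\|^2 .$$
In the first identity write $-8\beta s\|v_t\|^2=\beta s\|v_t\|^2-9\beta s\|v_t\|^2$, and substitute the second identity in the last term. We have $\eta\le\sigma$ on the support, $2\sigma L'\ge\frac{27}2\beta sL$, and $9\beta s|(Av,v)|\le\|Av\|^2+s^2\|v\|^2$. Inequality (2.2) follows.

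#### Step 2. At the front

Let $Y$ be piecewise smooth and supported in $\{t\le1,\ r\le r_0\}$. We claim that
$$c_0\,\mathcal I(Y)+\mathcal Q(Y)\le2\|P_0Y\|_\varphi^2+C_0s\,\big|[Y]\big|_1^2 .\tag{2.3}$$

First we construct a smooth function $\ell$ on $\{r\le t<2r_0\}$, supported in $\{t\ge|r|\}$, with $P_0\ell=0$ and $\ell|_{t=r}=[Y]$. The transport equations along the front, integrated from $r=0$, determine the Taylor series of $\ell$ at $t=r$. Borel's lemma gives a smooth $\ell_0$ with this series that vanishes for $r\le0$. The function $\mathbf 1_{t\ge r}P_0\ell_0$ is smooth, and we subtract from $\ell_0$ the forward solution having this source.

The energy
$$E(t)=\int_{r<t}\big(\|\ell_t\|^2+\|\ell_r\|^2+(L\ell,\ell)+s^2\|\ell\|^2\big)\,dr,$$
with norms taken in $L^2(\Sigma)$, satisfies $E(0)=0$ and
$$\frac{dE}{dt}\le sE+\big(\|\partial_r[Y]\|^2+(L[Y],[Y])+s^2\|[Y]\|^2\big)\big|_{r=t}.$$
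Multiply by $e^{2s\phi(t)}$, whose logarithmic derivative is at most $-\frac32s$, and integrate:
$$s\int_0^{2r_0}e^{2s\phi(t)}E(t)\,dt\le C_0\big|[Y]\big|_1^2 .$$

Set $\ell^\sharp=\mathbf 1_{t\ge r}\,\chi(s(t-r))\,\zeta(r)\,\ell$. Here $\chi=1$ near $0$ and $\chi=0$ on $[1,\infty)$, while $\zeta=1$ for $r\le r_0$ and $\zeta=0$ for $r\ge\frac32r_0$. On the support of $\ell^\sharp$ we have $s\varphi(t,r)\le s\phi(t)+2$. Therefore
$$\|P_0\ell^\sharp\|_\varphi^2+\mathcal I(\ell^\sharp)\le C_0s\,\big|[Y]\big|_1^2 .$$

The function $Y^\flat=Y-\ell^\sharp$ has the same Cauchy data as $Y$ at $t=0$. Both $Y^\flat$ and $XY^\flat$ are continuous, so the distribution $P_0Y^\flat$ has no singular part on the front. Since $Y^\flat$ is smooth along $\Sigma$, mollification in $(t,r)$, one-sided in $t$, extends (2.2) to $Y^\flat$. This proves (2.3).

#### Step 3. Positive terms at the initial time

Let $y$ be as in the theorem. From now on
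$$Y=(X-\sigma)X^Ny,\qquad F=e^{s\phi}h .$$
Let $\mathcal R$ denote the bracket on the right of (1.4), and put
$$\mathcal N=s\|\partial_rF\|_N^2+\gamma s^2\|F\|_N^2,\qquad \mathcal M=s\|m^{N-2}\partial_rF\|_2^2+\gamma s^2\|m^{N-2}F\|_2^2,$$
$$\mathcal V=\|\partial_rF\|_N+s\|F\|_N,\qquad \mathcal Z=\|F\|_N+\sum_{j\le N}|(X^jPy)(0)|_{N-j}.$$
We write $\mathcal E$ for any quantity whose absolute value is at most $C_N\gamma^{-1}\mathcal N+C\mathcal R$. By Young's inequality,
$$(C_N\mathcal V+C\mathcal Z)^2=\mathcal E,\qquad Cs\,\mathcal Z\,(\|\partial_rF\|_N+\mathcal Z)=\mathcal E .\tag{2.4}$$

**Proposition 2.2.** *For every $K>0$ there are an even $N\ge4$ and $c_N>0$ such that*
$$\mathcal Q(Y)\ge\tfrac34(K\mathcal M+c_N\mathcal N)+\mathcal E,\qquad\text{and}\qquad \gamma s\,\mathcal Q(X^jy)=\mathcal E\quad(j\le N).$$

*Proof.* **(a) The traces.** Let $F_j=e^{s\phi}(X^jy)(0)$, so that $F_0=0$ and $F_1=F$. Restricting (2.1) to $t=0$ and arguing by induction, we obtain, for $0\le j\le N$,
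$$F_{j+2}=2mF_{j+1}-LF_j+\epsilon_j,\qquad \|F_{j+1}\|_{N-j}+\|\epsilon_j\|_{N-j}\le C\mathcal Z .\tag{2.5}$$
The functions $G_j=F_{j+1}-\sigma F_j$ then satisfy
$$G_0=F,\qquad G_1=(2m-\sigma)F+\rho_0,\qquad G_{j+1}=2mG_j-LG_{j-1}+\rho_j\quad(1\le j\le N),\tag{2.6}$$
where $\rho_0=\epsilon_0$ and $\rho_j=\epsilon_j-\sigma\epsilon_{j-1}+2\sigma'F_j$. Thus $\|\rho_j\|_{N-j}\le C\mathcal Z$.

Define operators by $\Pi_0=1$, $\Pi_1=2m-\sigma$ and $\Pi_{j+1}=2m\Pi_j-L\Pi_{j-1}$. From (2.6),
$$\|G_j-\Pi_jF\|_{N+1-j}\le C\mathcal Z\quad(j\le N+1),\qquad \|\partial_rG_j-\Pi_j\partial_rF\|_{N-j}\le C\mathcal Z\quad(j\le N).\tag{2.7}$$
For $s\ge\gamma$ and $j\le N$ we have $\|\Pi_jG\|_{N-j}\le C_N\|G\|_N$. Hence, for $j\le N$,
$$s\|G_j\|_{N-j}+\|mG_j\|_{N-j}\le C_N\mathcal V+C\mathcal Z,\qquad \|DG_j\|_{N-j}\le Cs(\|\partial_rF\|_N+\mathcal Z).\tag{2.8}$$
Induction over odd indices in (2.6) now gives
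$$\|G_j\|_{N+1-j}\le C_N\mathcal V+C\mathcal Z\qquad(j\le N+1,\ j\text{ odd}).\tag{2.9}$$

From $F_{j+1}=G_j+\sigma F_j$ and (2.7) we also get $\|\partial_rF_j\|_{N+1-j}\le C(\|\partial_rF\|_N+\mathcal Z)$ for $j\le N$. The Cauchy data of $e^{s\varphi}X^jy$ are $(F_j,\,F_{j+1}-mF_j)$. Thus
$$|\mathcal Q(X^jy)|\le C\mathcal Z(\|\partial_rF\|_N+\mathcal Z)\qquad(j\le N),$$
and (2.4) gives the second assertion of the proposition.

**(b) A sum of squares.** Let $W_j=L^{N-j}$. With scalar products in $L^2(M)$, put
$$I_j=(W_jG_{j+1},DG_j),\qquad Q_j=(\sigma W_j\partial_rG_j,\partial_rG_j)+\tfrac12\gamma s\,(\sigma W_jG_j,G_j).$$
Since $D$ is skew-symmetric,
$$(\sigma W_jG_j,DG_j)=\tfrac12\gamma s\,(\sigma W_jG_j,G_j)-\tfrac12(\sigma^2W_j'G_j,G_j).\tag{2.10}$$
By (2.4) and (2.8), the last term of (2.10) is $\mathcal E$, and so are $\sigma'(W_j\partial_rG_j,G_j)$ and $(W_j\rho_j,DG_j)$. In particular,
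$$(W_jmG_j,DG_j)=Q_j+\mathcal E .$$
Skew-symmetry also gives, for $j\ge1$,
$$-(W_jLG_{j-1},DG_j)=I_{j-1}+(\sigma W_{j-1}'G_{j-1},G_j).$$
The operator $W'_{j-1}$ is tangential of order $2(N-j+1)$, and one of the indices $j-1,j$ is odd. Applying (2.9) to that factor and (2.8) to the other shows that the last term is $\mathcal E$. Therefore (2.6) and (2.10) yield
$$I_0\ge Q_0+\mathcal E,\qquad I_j=2Q_j+I_{j-1}+\mathcal E\quad(1\le j\le N).$$

The Cauchy data of $v=e^{s\varphi}Y$ are
$$v(0)=G_N,\qquad v_t(0)=G_{N+1}-mG_N-\sigma'F_N,$$
and $\|\sigma'F_N\|_0\le C\mathcal Z$. As $N+1$ is odd, (2.8) and (2.9) give $s(v_t,v)_0=\mathcal E$. We conclude that
$$\mathcal Q(Y)=4(I_N-Q_N)+\mathcal E\ge4\sum_{j=0}^NQ_j+\mathcal E .\tag{2.11}$$

**(c) The size of the sum.** We use Gårding's inequality with a large parameter [14]. It states that a symmetric differential operator of order $2N$ in $(\partial,s)$, whose principal symbol is bounded below by a positive multiple of $(s^2+|\xi|^2)^N$, is nonnegative on $C_c^\infty$ for large $s$.

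The principal symbol of $\sum_j\Pi_j^*W_j\Pi_j$ is the function $S_N$ of Lemma 2.1, with $k$ dual to $r$ and $\varrho=|\xi'|$. That of the form $\|m^{N-2}G\|_2^2$ is at most $C_0|m|^{2N-4}\max(|m|,\varrho)^4$. We can therefore choose $N$ and $c_N$, independently of $\gamma$, so that
$$\sum_{j=0}^N(W_j\Pi_jG,\Pi_jG)\ge K\|m^{N-2}G\|_2^2+c_N\|G\|_N^2,\qquad G\in C_c^\infty(M).$$
Apply this to $F$ and to $\partial_rF$. By (2.7) and $\sigma\ge\frac34s$,
$$\sum_jQ_j\ge\tfrac3{16}(K\mathcal M+c_N\mathcal N)-Cs\mathcal Z^2 .$$
Together with (2.11), this proves the proposition. ∎

#### Step 4. Conclusion

We first estimate the jumps. Let $\mathcal A_s=e^{s\phi}\mathcal Ae^{-s\phi}$. Then
$$e^{s\phi}\partial_r^NJ=m^{N-2}\mathcal A_sF+e^{s\phi}\partial_r^{N-2}e,\qquad e^{s\phi}[Y]=\partial_r\big(e^{s\phi}\partial_r^NJ\big).$$
The second identity is the reason for the factor $X-\sigma$ in $Y$. We also have the weighted Poincaré inequality
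$$s|z|_n\le C|\partial_rz|_n\qquad\text{for }z\in C^\infty(\overline M)\text{ vanishing for }r\le0,\tag{2.12}$$
which follows by integrating $\partial_r(e^{2s\phi}|z|^2)$ and doing the same for the derivatives of $z$. Commute $\mathcal A_s$ to the left, and use $\|\mathcal A_sG\|_1\le C_0\|G\|_2$. The commutators contribute at most $Cs\|F\|_N^2$, so
$$s\big|[Y]\big|_1^2+\gamma s^2\sum_{j\le N}|\partial_r^jJ|_1^2\le C_0\mathcal M+\mathcal E .\tag{2.13}$$

Next we estimate the commutators in (2.1). Ellipticity of $L$ on $\Sigma$ gives
$$\|\mathcal T_{ij}X^iy\|_\varphi\le C_N\|LX^iy\|_\varphi=C_N\|P_0X^iy-(\partial_t-\partial_r)X^{i+1}y\|_\varphi .$$
By induction, for $j\le N+1$,
$$\|P_0X^jy\|_\varphi^2\le C_N\sum_{i\le j}\big(\|X^iPy\|_\varphi^2+\|\nabla_{t,x}X^iy\|_\varphi^2+\|X^iy\|_\varphi^2\big).\tag{2.14}$$

Let $\mathcal J=\sum_{j\le N}\mathcal I(X^jy)$. Apply (2.3) to each $X^jy$ with $j\le N$, and sum. The last two terms of (2.14) contribute at most $C_Ns^{-1}\mathcal J$ and are absorbed. After multiplying by $\gamma s$, Proposition 2.2 and (2.13) give
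$$\gamma s\,\mathcal J\le C_0\mathcal M+\mathcal E .\tag{2.15}$$

Finally, $X^{N+1}y=Y+\sigma X^Ny$ and
$$P_0Y=P_0X^{N+1}y-\sigma P_0X^Ny-2\gamma s\,\partial_rX^Ny .$$
Hence (2.14) implies
$$\|P_0Y\|_\varphi^2\le(8\gamma+C_N)s\,\mathcal J+C_Ns^{-1}\mathcal I(Y)+C\mathcal R .$$
For $\gamma\ge C_N$, we insert this bound in (2.3) and use (2.13), (2.15) and Proposition 2.2:
$$\tfrac34(K\mathcal M+c_N\mathcal N)\le C_0\mathcal M+C_N\gamma^{-1}\mathcal N+C\mathcal R .$$
The constant $C_0$ does not depend on $N$ or $\gamma$. We choose first $K=2C_0$, which fixes $N$, and then $\gamma_0$ so large that $C_N/\gamma_0\le\min(1,c_N/2)$. This gives $\mathcal N\le C\mathcal R$. Since $|\partial_rh|_N^2=\|mF\|_N^2\le C\mathcal N$, Theorem 1.4 is proved. ∎

## 3. Uniqueness

We prove Theorems 1.1 and 1.2 together. Put $\kappa=2$ for (I) and $\kappa=1$ for (II).

### 3.1. The wave emitted by an interface

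Let $\Sigma$ be a component of the interface of an admissible medium. Let $U_1,U_2$ be the two closed halves of a thin tubular neighbourhood of $\Sigma$, with speeds $c_1,c_2$, and let $n$ be the unit normal pointing into $U_1$. The travel time $\tau(x)$ from $x$ to $\Sigma$ is smooth on each half.

**Lemma 3.1.** *For small $t_0>0$, there are smooth functions $u^-$ and $B$ on each $(-t_0,t_0)\times U_i$ such that $u^-$ solves the equation with initial data $(u^0,u^1)$ and*
$$u=u^-+(t-\tau)_+^\kappa B\qquad\text{for }0\le t<t_0 .\tag{3.1}$$
*Moreover, for $x\in\Sigma$,*
$$\begin{aligned}&\partial_t^2u(0^+,x)=c_1c_2\,\Delta u^0&&\text{for (I)},\\&\partial_tu(0^+,x)=u^1+(c_1-c_2)\,\partial_nu^0&&\text{for (II)}.\end{aligned}\tag{3.2}$$

Away from the interfaces $u$ is smooth for small $t$, and (3.2) holds there with $c_1=c_2$.

*Proof.* On each side, extend the coefficients smoothly and let $u^-$ solve the Cauchy problem. By finite speed of propagation, $u=u^-$ for $0\le t\le\tau$.

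We seek a formal correction $V\sim\sum_{j\ge1}A_j^i(x)(t-\tau)^j/j!$ on $U_i$. The equation reduces to transport equations along $\nabla\tau$, which determine $A^i_j$ from $A^i_{j-1}$ and from $A^i_j|_\Sigma$. Continuity of $u^-+V$ at order $t^j$ prescribes $A_j^1-A_j^2$ on $\Sigma$. The flux condition at order $t^{j-1}$ prescribes $A_j^1/c_1+A_j^2/c_2$ for (I), and $c_1A_j^1+c_2A_j^2$ for (II). These systems are uniquely solvable.

For (I) they give $A_1^i=0$ and, on $\Sigma$,
$$A_2^1+c_1^2\Delta u^0=A_2^2+c_2^2\Delta u^0,\qquad A_2^1/c_1+A_2^2/c_2=0 .$$
For (II) they give $A_1^1=A_1^2$ and $(c_1+c_2)A_1^1=(c_1^2-c_2^2)\partial_nu^0$. These relations yield the values in (3.2).

Sum the series by Borel's lemma. The function $u^-+\mathbf 1_{t\ge\tau}V$ satisfies the equation and the transmission conditions up to errors that are smooth on each side and flat at $t=0$. Adding a function of the same kind removes the errors in the transmission conditions.

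Subtract the result from $u$ and cut off near $\Sigma$. For small $t$ this gives a finite-energy solution with zero initial data, whose source is smooth on each side and flat at $t=0$. All its time derivatives have finite energy, so elliptic regularity for the transmission problem makes it smooth on each side. Thus $u-u^--\mathbf 1_{t\ge\tau}V$ is smooth on each side. It vanishes for $t\le\tau$, hence is flat on the front. This proves (3.1) and (3.2). ∎

### 3.2. Setting up the Bukhgeim–Klibanov method

The next statement, proved in Sections 3.2–3.4, allows us to cross an interface.

**Proposition 3.2.** *Let $u^0$ be as in Theorem 1.1 or 1.2, and let $\Sigma$ be a component of both $\Gamma_*$ and $\tilde\Gamma_*$. Assume that the two media coincide in $U_2$ and that $u=\tilde u$ in $[0,t_0)\times U_2$. Assume also that $\partial_r\mathsf g_r<0$ on $\Sigma$, in the normal coordinates of $U_1$ with $r=\tau$. Then the two media coincide near $\Sigma$.*

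By (3.2), $c_1=\tilde c_1$ on $\Sigma$. We work in $U_1$, where $P$ and $\tilde P$ denote the two wave operators, and we put
$$f=a-\tilde a,\qquad q=p-\tilde p,\qquad \delta=\tilde\tau-\tau,\qquad \Theta=|\nabla'\delta|^2 .$$
Then $f=\delta=\partial_r\delta=0$ on $\Sigma$, and the eikonal equation for $\tilde\tau$ reads
$$(2+\partial_r\delta)\,\partial_r\delta+\Theta=f/\tilde a .\tag{3.3}$$

The two solutions are singular on different fronts, so we compare their smooth branches. Let
$$u^+=u^-+(t-r)^\kappa B,\qquad \tilde u^+=\tilde u^-+(t-r-\delta)^\kappa\tilde B,\qquad w^\pm=u^\pm-\tilde u^\pm .$$
In $\mathcal O^\pm$, for small $t$ and $r$,
$$Pw^\pm=f\Delta\tilde u^\pm+\big\{\nabla f\cdot\nabla\tilde u^\pm-q\tilde u^\pm\big\}+E^\pm ,\tag{3.4}$$
where the terms in braces occur only for (II). Here $E^-=0$, and $E^+=-\tilde P\tilde u^+$ is smooth and vanishes for $t\ge r+\delta$. Consequently
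$$|\partial^\alpha E^+|\le C_{\alpha,j}|\delta|^j\quad\text{in }\mathcal O^+,\quad\text{for all }\alpha,j .\tag{3.5}$$
The initial conditions, the transmission conditions and the definition of $w^\pm$ give
$$w^-=\partial_tw^-=0\ \text{ at }t=0,\qquad w^+=\partial_rw^+=0\ \text{ at }r=0,\tag{3.6}$$
$$w^+-w^-=-(-\delta)^\kappa\tilde B\ \text{ at }t=r .\tag{3.7}$$

### 3.3. Recovering the Taylor series at the interface

**Lemma 3.3.** *The functions $f$, $q$ and $\delta$ are flat at $r=0$, and $w^\pm$ define a piecewise smooth function $w$.*

*Proof.* We expand at $(t,r)=(0,0)$, with coefficients in $C^\infty(\Sigma)$. The operator $P-(\partial_t^2-\partial_r^2)$ lowers the degree by at most one. Suppose the right-hand side of (3.4) is $H^\pm r^l$ plus terms of higher degree. By (3.6), the expansions of $w^+$ and $w^-$ begin, respectively, with
$$-\frac{H^+r^{l+2}}{(l+1)(l+2)}\qquad\text{and}\qquad H^-\,\frac{\frac12(r+t)^{l+2}+\frac12(r-t)^{l+2}-r^{l+2}}{(l+1)(l+2)} .$$
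Therefore
$$(w^+-w^-)|_{t=r}=-\frac{H^++(2^{l+1}-1)H^-}{(l+1)(l+2)}\,r^{l+2}+O(r^{l+3}).\tag{3.8}$$

Assume that $f=f_kr^k+O(r^{k+1})$ and $q=q_{k-1}r^{k-1}+O(r^k)$, which is true for $k=1$. By (3.3),
$$\delta=\frac{f_k}{2(k+1)c_1^2}\,r^{k+1}+O(r^{k+2}).$$

For (I) we have $l=k$ and $H^-=f_k\Delta u^0$, and (3.2) gives $H^+=(c_2/c_1)f_k\Delta u^0$. The right-hand side of (3.7) is $O(r^{2k+2})$, so (3.8) implies
$$\big(c_2+(2^{k+1}-1)c_1\big)f_k\,\Delta u^0=0 .$$

For (II) we have $l=k-1$. At $t=r=0$, formula (3.2) gives $\tilde B=(c_1-c_2)\partial_nu^0$. Since $\partial_r\tilde u^-=c_1\partial_nu^0$ there, we get $\partial_r\tilde u^+=c_2\partial_nu^0$. Moreover $H^\pm=kf_kc_1^{-2}\partial_r\tilde u^\pm-q_{k-1}u^0$. Comparing (3.7) with (3.8), we find
$$\frac k{2c_1^2}\big(c_2+(2^{k+1}-1)c_1\big)f_k\,\partial_nu^0=2^kq_{k-1}u^0 ,$$
and the vectors $\partial_nu^0$ and $u^0$ are linearly independent.

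In both cases $f_k=q_{k-1}=0$, because $c_2+(2^{k+1}-1)c_1>0$ whatever the jump is. By induction $f$, $q$ and $\delta$ are flat. The right-hand sides of (3.4) are then flat at $r=0$, and by (3.6) so are the functions $w^\pm$ on $\mathcal O^\pm$. ∎

### 3.4. Applying the Carleman estimate

Let $y=\partial_tw$, $h=\partial_ty(0)$ and $J=[y]$. Then $y(0)=0$ and
$$h=f\Delta u^0+\{\nabla f\cdot\nabla u^0-qu^0\}.$$
Put $z=f$ for (I) and $z=(f,\nabla f,q)$ for (II). We write $\mathcal B_j$ for any matrix of differential operators of order at most $j$ on the collar, with smooth coefficients. These coefficients, and the constants below, may depend on both media but not on $s$. The hypothesis on $u^0$ gives
$$z=\mathcal B_0h\ \text{ for (I)},\qquad z=\mathcal B_0h+\mathcal B_0f\ \text{ for (II)}.\tag{3.9}$$

**Structure of the jump.** By (3.3), $\partial_r\delta=\mathcal B_0f+\mathcal B_0\Theta$. For (I) we have $J=(2\delta\tilde B-\delta^2\partial_t\tilde B)|_{t=r}=\mathcal B_0\delta$. Hence there is a first-order operator $\mathcal A$ such that
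$$\partial_r^2J=\mathcal Ah+e,\qquad e=\mathcal B_1\Theta+\mathcal B_0\delta .\tag{3.10}$$

For (II), subtract the two equations (3.4) on the front. Use (3.7) and the identities $\partial_t^2-\partial_r^2=2X\partial_t-X^2$ and $\partial_r=X-\partial_t$. Since $E^+|_{t=r}=\mathcal B_0\delta$, we obtain
$$\partial_rJ=\mathcal B_0J+\mathcal B_2\delta+\mathcal B_1f+\mathcal B_0q .\tag{3.11}$$
Differentiate once more in $r$, and substitute for $\partial_rJ$ and $\partial_r\delta$. By (3.9), $\mathcal B_2f+\mathcal B_1q=\mathcal B_1h+\mathcal B_0f$. So there is again a first-order operator $\mathcal A$ such that
$$\partial_r^2J=\mathcal Ah+e,\qquad e=\mathcal B_0J+\mathcal B_2\delta+\mathcal B_2\Theta+\mathcal B_0f .\tag{3.12}$$

Extend $P$ and $\mathcal A$ smoothly to $r<0$, and fix $N$ and $\gamma$ as in Theorem 1.4.

**The remainder $e$.** Integrating (3.3) along its characteristics would lose a tangential derivative. We avoid this loss by using that $\Theta$ is quadratic. For $\psi$ in a bounded subset of $C^\infty(\Sigma)$, Sobolev embedding and interpolation give $\|\psi\|_{C^l}^2\le C_l\|\psi\|_{L^2}$. Thus, for all $j$ and $l$,
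$$\|\partial_r^j\Theta(r)\|_{H^l(\Sigma)}\le C\sum_{i\le j}\|\partial_r^i\delta(r)\|_{L^2(\Sigma)} .$$
With (2.12) this gives $|\Theta|_{j+1}\le C|\partial_r\delta|_j$. Then (3.3) gives $|\partial_r\delta|_j\le C|f|_j+Cs^{-1}|\partial_r\delta|_j$. So for large $s$,
$$s|\delta|_j+|\partial_r\delta|_j+|\Theta|_{j+1}\le C|f|_j\qquad(j\le N+1).\tag{3.13}$$

We deduce that
$$|\partial_r^{N-1}e|_1\le C|z|_N .\tag{3.14}$$
For (I) this is immediate from (3.10) and (3.13). For (II), (2.12) gives $|f|_{N+1}\le C|z|_N$. The terms of (3.12) in $\delta$ and $\Theta$ contribute at most $C(|\partial_r\delta|_{N+1}+|\Theta|_{N+2})\le C|z|_N$. Differentiating (3.11) $N-2$ times gives
$$|\partial_r^{N-1}J|_1\le C|\partial_r^{N-2}J|_1+C|z|_N,$$
and the first term on the right is absorbed by (2.12). This proves (3.14).

**The source terms.** By (3.4) and (3.5), for $j\le N+1$ we have pointwise
$$|X^jPy|\le C\sum_{i\le j}|\partial_r^iz|+C|\delta| .$$
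Also $|(X^jPy)(0)|_{N-j}\le C|z|_N$ for $j\le N$. Finally, (3.9) and (2.12) give $|\partial_rz|_N\le C|\partial_rh|_N+C|z|_N$, and hence
$$s|z|_N+|\partial_rz|_N\le C|\partial_rh|_N .\tag{3.15}$$

**Absorption.** Apply (1.4) to $\zeta y$, where the cut-off function $\zeta(t,r)$ equals $1$ near $(0,0)$ and has small support. Where $\zeta\ne1$ and $r\ge0$, the weight $\varphi$ is bounded above by a negative constant. The same is true of $\phi$ on the corresponding parts of $\{t=0\}$ and of the front. So the cut-off only produces errors $O(e^{-2\varepsilon s})$, for some $\varepsilon>0$. Since $\int_0^\infty e^{-2s\beta t^2}dt\le Cs^{-1/2}$, the preceding estimates yield
$$\begin{aligned}|\partial_rh|_N^2&\le Cs^{-1/2}\big(|\partial_rz|_N^2+s^2|z|_N^2\big)+Cs|z|_N^2+Ce^{-2\varepsilon s}\\&\le Cs^{-1/2}|\partial_rh|_N^2+Ce^{-2\varepsilon s}.\end{aligned}$$
By (3.15), $|z|_0\le Ce^{-\varepsilon s}$ for all large $s$. As $\phi(r)\ge-r$, letting $s\to\infty$ gives $z=0$ for $r<\min(\varepsilon,r_0)$. Proposition 3.2 is proved. ∎

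### 3.5. Layer stripping

Let $\mathcal K$ be the closure of the set of points of $\Omega\setminus(\Gamma_*\cup\tilde\Gamma_*)$ where the two media differ. It is a compact subset of $\Omega\setminus\omega$. Suppose that it is not empty. Then it has interior points, so $\theta=\max_{\mathcal K}\mu>0$. Choose $x_0\in\mathcal K$ with $\mu(x_0)=\theta$. In $\Omega_\theta$ the two media coincide, and so do their interfaces.

**The solutions agree above the level $\theta$.** We use Tataru's theorem [18] in the following form (see [17, Section 2]). Let an $H^1_{\rm loc}$ function solve a wave equation with smooth time-independent coefficients in $(t_1,t_2)\times U$, and vanish near $(t_1,t_2)\times\{x\}$. If a path of length $l$ in $U$ joins $x$ to $x'$, then the function vanishes near $(t_1+l,t_2-l)\times\{x'\}$.

Extended by zero to $t<0$, the difference $u-\tilde u$ solves the homogeneous transmission problem in $(-\infty,T)\times\Omega_\theta$. By (1.3) it can also be extended by zero across $\Gamma_0$. We propagate its vanishing along the paths in (1.2). When a path reaches an interface, we first obtain vanishing on one side in a small ball. On that side we may replace the coefficients by a smooth extension of those of the other side, without changing the weak equation. Each crossing thus costs an arbitrarily small time, and
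$$u=\tilde u\quad\text{in }[0,T-T_0)\times\{\mu>\theta\}.\tag{3.16}$$

**The interfaces agree on the level $\theta$.** Let $x\in\Omega$ satisfy $\mu(x)=\theta$ and $\nabla\mu(x)\ne0$. By (A.1), near $x$ the set $\{\mu>\theta\}$ does not meet $\Gamma_*$, and hence does not meet $\tilde\Gamma_*$. Any interface through $x$ is therefore tangent to the level set and has $\{\mu>\theta\}$ locally on one side. We label that side $2$, so that $c_2(x)=\tilde c_2(x)$.

By (3.16) and continuity, $u(t,x)=\tilde u(t,x)$ for small $t$. Formula (3.2) holds whether or not $x$ lies on an interface, and it gives $c_1(x)=\tilde c_1(x)$. Hence
$$x\in\Gamma_*\iff x\in\tilde\Gamma_* .\tag{3.17}$$

**First case: $x_0\in\Gamma_*$.** Let $\Sigma$ be the component of $\Gamma_*$ containing $x_0$. By (A.1) and (3.17), it is also a component of $\tilde\Gamma_*$. Condition (A.2) gives $\partial_r\mathsf g_r<0$ on the side $\{\mu\le\theta\}$. By (3.16), Proposition 3.2 applies, and the media coincide near $x_0$.

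**Second case: $x_0\notin\Gamma_*$.** By (3.17), both media and both solutions are smooth near $x_0$ for small $t\ge0$. For small $\varepsilon'>0$, the hypersurface $\{\mu-\varepsilon'|x-x_0|^2=\theta\}$ is strictly convex near $x_0$. Take normal coordinates over a small disc of this hypersurface around $x_0$, oriented so that $\{\mu\le\theta\}\subset\{r\ge0\}$.

The set $\{\mu\le\theta\}$ meets $\{r=0\}$ only at $x_0$. So $f$, $q$ and $w=u-\tilde u$ vanish for $r\le0$, and for small $r>0$ they are supported over a smaller disc. Embed the disc in a sphere $\Sigma$, and extend $P$ from a neighbourhood of the smaller disc by a partition of unity, keeping $\partial_r\mathsf g_r<0$. The source estimates and the absorption argument of Section 3.4 now apply with $\delta=0$, $J=0$ and $\mathcal A=0$. Again the media coincide near $x_0$.

Both cases contradict $x_0\in\mathcal K$. Hence $\mathcal K$ is empty and the media coincide. Their interfaces, which are the discontinuity sets of $a$ and $\tilde a$, coincide too. This proves Theorems 1.1 and 1.2. ∎

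## References

[1] L. Baudouin, A. Imba, A. Mercado, A. Osses, *Lipschitz stability of an inverse problem of transmission waves with variable jumps*, arXiv:2409.06260.

[2] L. Baudouin, A. Mercado, A. Osses, *A global Carleman estimate in a transmission wave equation and application to a one-measurement inverse problem*, Inverse Problems 23 (2007).

[3] I. Ben Aïcha, G. Hu, M. Vashisth, J. Zou, *Uniqueness for time-dependent inverse problems with single dynamical data*, arXiv:2004.03510.

[4] A. L. Bukhgeim, M. V. Klibanov, *Global uniqueness of a class of multidimensional inverse problems*, Soviet Math. Dokl. 24 (1981).

[5] P. Caday, M. V. de Hoop, V. Katsnelson, G. Uhlmann, *Reconstruction of piecewise smooth wave speeds using multiple scattering*, arXiv:1801.03144.

[6] P. Caday, M. V. de Hoop, V. Katsnelson, G. Uhlmann, *Recovery of discontinuous Lamé parameters from local dynamic boundary data*, arXiv:1903.05553.

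[7] S. Ervedoza, A. Imba, A. Mercado, A. Osses, *Observability of wave and plate equations with rough coefficients and interfaces: a multiplier approach*, arXiv:2608.00912.

[8] O. Yu. Imanuvilov, M. Yamamoto, *Determination of a coefficient in an acoustic equation with a single measurement*, Inverse Problems 19 (2003).

[9] V. Isakov, *On uniqueness for a discontinuity surface of the speed of propagation*, J. Inverse Ill-Posed Probl. 4 (1996).

[10] Z. Jiang, W. Zhang, *Stability of inverse source problem for a transmission wave equation with multiple interfaces of discontinuity*, ESAIM Control Optim. Calc. Var. 29 (2023).

[11] Y. Kian, H. Liu, *Uniqueness and stability in determining the wave equation from a single passive boundary measurement*, arXiv:2507.10012.

[12] M. V. Klibanov, M. Yamamoto, *Lipschitz stability of an inverse problem for an acoustic equation*, Appl. Anal. 85 (2006).

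[13] I. Lasiecka, J.-L. Lions, R. Triggiani, *Non homogeneous boundary value problems for second order hyperbolic operators*, J. Math. Pures Appl. 65 (1986).

[14] J. Le Rousseau, G. Lebeau, L. Robbiano, *Elliptic Carleman Estimates and Applications to Stabilization and Controllability*, Vol. I, Birkhäuser, 2022.

[15] Rakesh, M. Salo, *The fixed angle scattering problem and wave equation inverse problems with two measurements*, Inverse Problems 36 (2020).

[16] B. Riahi, *Stability estimate in determination of a coefficient in transmission wave equation by boundary observation*, Appl. Anal. 94 (2015).

[17] P. Stefanov, G. Uhlmann, *Recovery of a source term or a speed with one measurement and applications*, Trans. Amer. Math. Soc. 365 (2013).

[18] D. Tataru, *Unique continuation for solutions to PDE's; between Hörmander's theorem and Holmgren's theorem*, Comm. Partial Differential Equations 20 (1995).
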